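# Matched pairs, bicrossproducts and cores of Poisson Lie $n$-algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jotz Lean characterised split Poisson Lie 2-algebroids by five matched pair equations. We extend this theorem to every degree $n\ge2$ and construct the bicrossproduct of a matched pair. We prove that the five equations are independent, and we give sharp pointwise criteria under which two of them can be omitted. We then classify Poisson Lie $n$-algebroids by their cores under either a surjectivity or an injectivity hypothesis. The second classification contains the correspondence between Courant algebroids and symplectic Lie 2-algebroids.

## 1. Introduction

A *Poisson Lie $n$-algebroid* is an $\mathbb N$-manifold of degree $n$ with a Poisson bracket of degree $-n$ and a homological vector field that is a derivation of the bracket. For $n=2$ these are equivalent to LA-Courant algebroids, by Li-Bland [L].

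**Previous results.**

- Jotz Lean [J1, Theorem 3.4] proved that a split Lie 2-algebroid and a self-dual 2-representation define a Poisson Lie 2-algebroid if and only if five equations (M1)–(M5) hold. She also proved that the core is a degenerate Courant algebroid [J1, Theorem 4.1].
- For general $n$, Jotz Lean, Mehta and Papantonis [JMP] proved that compatibility holds if and only if the bracket gives a morphism, up to sign, from the coadjoint to the adjoint module. They work out its components for $n\le2$.
- Reconstruction from the core is known in the symplectic case. This is due to Roytenberg and Ševera for $n=2$ [R2], and Hayami [Ha] gives a version in higher degree. It is also known for transitive double Lie algebroids [JM].
- Mançur [Ma] identifies LA-Courant algebroids carrying two complementary LA-Dirac structures with double Lie bialgebroids.

**New results.** All four theorems hold for every $n\geq 2$.

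1. Five explicit equations characterise split Poisson Lie $n$-algebroids. Together with the other structure equations, they amount to three equations on a bicrossproduct (Theorem 1).
2. None of the five equations follows from the others in general. However, (M3) and (M5) are redundant under pointwise linear conditions, and these conditions are sharp (Theorem 2).
3. When the map $\partial$ from the core to the Lie algebroid is surjective, the structure is equivalent to its core together with a cobracket (Theorem 3).
4. When $\partial$ and the core pairing have no common kernel, the structure is equivalent to its core diagram, subject to one invariance condition. No constant rank assumption is needed (Theorem 4).

The case $n=2$ of Theorem 1(a) is the main theorem of [J1]. To my knowledge the other statements are new already for $n=2$. Corollaries 5 and 6 give converses to [J1, Theorem 4.1].

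The bicrossproduct is suggested by [J2] and by the cotangent construction of Drinfeld doubles [R1, V]. For $n=2$ its three equations are those of the split $H$-twisted Lie algebroids of [G] and [IU], and the example coming from a Courant algebroid appears in [G]. The proofs below do not use these works.

## 2. Setting

We work with sheaves on a manifold $M$. Isomorphisms cover $\mathrm{id}_M$, repeated indices are summed, and $n\ge2$.

An *$[n]$-manifold* is a sheaf $A$ of graded commutative $C^\infty_M$-algebras, locally free on finitely many generators of degrees $1,\dots,n$. Put $\bar a=|a|-n$. A *bracket* is a bilinear operation of degree $-n$ such that $\{a,a'\}=-(-1)^{\bar a\bar a'}\{a',a\}$ and $X_a=\{a,\cdot\}$ is a derivation. Then
$$X_{aa'}=aX_{a'}+(-1)^{|a||a'|}a'X_a. \tag{1}$$
The bracket is *Poisson* if $[X_a,X_{a'}]=X_{\{a,a'\}}$. An element $a$ is a *Casimir* if $X_a=0$. The *defect* of a derivation $T$ is
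$$\Theta_T(a,a')=T\{a,a'\}-\{Ta,a'\}-(-1)^{|T|\bar a}\{a,Ta'\}.$$
We call $T$ *Poisson* if $\Theta_T=0$, that is, if $[T,X_a]=X_{Ta}$ for all $a$. Defects and the Jacobiator are graded skew multiderivations, so their vanishing can be tested on generators.

Thus a Poisson Lie $n$-algebroid is an $[n]$-manifold with a Poisson bracket and a Poisson derivation $Q$ of degree 1 such that $Q^2=0$.

Let $P\subset A$ be the subalgebra generated in degrees $<n$. Let $E=E_1\oplus\dots\oplus E_{n-1}$ be its bundle of generators, so that $\Gamma(E_j)$ is $P^j$ modulo decomposable elements. Define the bundle $B$ by $\Gamma(B)=A^n/P^n$. A *splitting* is a $C^\infty_M$-linear section $\Gamma(B)\to A^n$. It identifies $A$ with $P\otimes\Gamma(SB)$, where $S$ denotes the graded symmetric algebra.

The following letters have fixed meanings:

- $f$ is a function on $M$;
- $x,y$ are homogeneous elements of $P$ of degree $0,\dots,n-1$;
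- $e,e'$ are elements of $P^{n-1}$;
- $b$, $\beta$ and $q$ are sections of $B$, $B^*$ and $E_1^*$.

For degree reasons $P$ is closed under any bracket, and $\{f,P\}=0$. The bracket induces a *pairing* $E_j\times E_{n-j}\to\mathbb R$. Define $e^\sharp\in\Gamma(E_1^*)$ by $\langle e^\sharp,\xi\rangle=\{e,\xi\}$, and put $x^\sharp=0$ if $|x|<n-1$.

Fix a splitting and dual local frames $\xi^\mu$ of $E_1$ and $q_\mu$ of $E_1^*$. By degree, an arbitrary bracket and an arbitrary derivation $Q$ of degree 1 have the form
$$
\begin{aligned}
\{b,x\}&=\nabla_bx, & \{b_1,b_2\}&=[b_1,b_2]-R(b_1,b_2),\\
Qx&=dx+\partial x, & Qb&=\xi^\mu D_{q_\mu}b-\omega(b).
\end{aligned}\tag{2}
$$
The components are as follows.

- $[\cdot,\cdot]$ is a skew bracket on $\Gamma(B)$ satisfying the Leibniz rule for an anchor $\rho$.
- $\nabla_b$ is a degree 0 derivation of $P$. It is $C^\infty_M$-linear in $b$, and $\nabla_bf=\rho(b)f$.
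- $d$ is a degree 1 derivation of $P$, and $D$ is an $E_1^*$-connection on $B$.
- $\partial$ is a bundle map $E_{n-1}\to B$, extended to a derivation $P\to P\otimes\Gamma(B)$ that vanishes in degrees $<n-1$.
- $R\in\Gamma(\wedge^2B^*)\otimes P^n$ and $\omega\in\Gamma(B^*)\otimes P^{n+1}$.

Conversely, any such components, together with a bracket on $P$, define a bracket and a derivation by (2).

For $n=2$, our $E_1,\ \sharp,\ \partial$ are the $Q^*,\ \partial_Q,\ \partial_B$ of [J1]. When the bracket is Poisson, $(\sharp,\nabla,R)$ is the self-dual 2-representation. For $n\ge3$ linear data of this kind do not suffice. For example, take generators $e,e',z$ of degrees $n-1,n-1,n-2$ whose only nonzero bracket is $\{e,e'\}=z$. The pairing is zero, so no change of generators makes this bracket constant.

## 3. Matched pairs and their bicrossproduct

Write $D_\mu=D_{q_\mu}$. Let $\iota_q$ be contraction with $q$, for any local identification $P\cong\Gamma(SE)$. Define
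$$
\begin{aligned}
m_1(x,y)&=d\{x,y\}-\{dx,y\}-(-1)^{\bar x}\{x,dy\}-\nabla_{\partial x}y+(-1)^{\bar x}\nabla_{\partial y}x,\\
m_2(b,x)&=\partial\nabla_bx-[b,\partial x]-D_{x^\sharp}b,\\
m_3(b_1,b_2)(q)&=D_q[b_1,b_2]-[D_qb_1,b_2]-[b_1,D_qb_2]\\
&\qquad-D_{\nabla_{b_2}q}b_1+D_{\nabla_{b_1}q}b_2+\partial\iota_qR(b_1,b_2),\\
m_4(b,x)&=d\nabla_bx-\nabla_bdx-\xi^\mu\nabla_{D_\mu b}x+\{\omega(b),x\}+R(b,\partial x),\\
m_5(b_1,b_2)&=\nabla_{b_1}\omega(b_2)-\nabla_{b_2}\omega(b_1)-\omega([b_1,b_2])\\
&\qquad-d\big(R(b_1,b_2)\big)+\xi^\mu\big(R(D_\mu b_1,b_2)+R(b_1,D_\mu b_2)\big).
\end{aligned}
$$
We regard $m_3(b_1,b_2)$ as an element of $\Gamma(E_1\otimes B)\subset A^{n+1}$. Let **(M$i$)** be the equation $m_i=0$.

For $n=2$ these are the equations of [J1, Definition 3.1]. Here (M1) and (M4) appear in the equivalent forms obtained in Remark 3.2 and in the proof of Theorem 3.4 of that paper.

Choose dual local frames $b_i$ and $\beta^i$, and write
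$$[b_i,b_j]=c_{ij}^kb_k,\qquad Qb_i=\alpha_i^kb_k-\omega_i,\qquad \partial=b_k\partial^k,\qquad \nabla_i=\nabla_{b_i},\qquad R_{ij}=R(b_i,b_j).$$
The *bicrossproduct* is the algebra $\mathcal W=P\otimes\Gamma(\wedge B^*)$, with $B^*$ in degree 1. The degree in $B^*$ is called the *weight*. Extend the bracket of $P$ to $\mathcal W$ by
$$\{x,\beta\}=-\langle\beta,\partial x\rangle,\qquad\{\beta,\beta'\}=0.$$
Equivalently, $X_{\beta^k}=(-1)^{n+1}\partial^k$. Define a degree 1 derivation $\mathbf d$ and an element $H\in\mathcal W^{n+2}$ by
$$
\mathbf dx=dx+\beta^i\nabla_ix,\qquad
\mathbf d\beta^k=\beta^i\alpha_i^k-\tfrac12c^k_{ij}\beta^i\beta^j,\qquad
H=\beta^i\omega_i-\tfrac12\beta^i\beta^jR_{ij}. \tag{3}
$$
These do not depend on the frame. Indeed, the weight 0 part of $\mathbf d$ extends $d$ by the connection dual to $D$. The weight 1 part is the Koszul operator $d_\nabla$ of $B$ with coefficients in $P$, and $H=\omega-R$.

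**Theorem 1.** *Let $A$ be a split $[n]$-manifold with a bracket and a degree 1 derivation $Q$.*

*(a) $Q$ is a derivation of the bracket if and only if* (M1)–(M5) *hold.*

*(b) Suppose that the bracket of $P$ is Poisson. Then the bracket of $\mathcal W$ is Poisson, and $A$ is a Poisson Lie $n$-algebroid if and only if*
$$\mathbf d\text{ is Poisson},\qquad \mathbf d^2=X_H,\qquad \mathbf dH=0.$$
*For fixed $P$ and $\partial$, every pair $(\mathbf d,H)$ with $\mathbf d$ of weights $0,1$ and $H$ of weights $1,2$ comes from exactly one bracket and derivation on $A$.*

*Proof.* (a) Write $\Theta=\Theta_Q$. We have $\{\xi,e\}=(-1)^n\langle e^\sharp,\xi\rangle$, and $\partial\varphi=-\xi^\mu\partial\iota_{q_\mu}\varphi$ for $\varphi\in P^n$. Hence (1) and (2) give
$$
\begin{aligned}
\{Qx,y\}&=\{dx,y\}+\nabla_{\partial x}y,\\
\{Qb,x\}&=\xi^\mu\nabla_{D_\mu b}x+D_{x^\sharp}b-\{\omega(b),x\},\\
\{b,Qx\}&=\nabla_bdx+[b,\partial x]-R(b,\partial x),\\
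\{b_1,Qb_2\}&=\xi^\mu\big([b_1,D_\mu b_2]-D_{\nabla_{b_1}q_\mu}b_2-R(b_1,D_\mu b_2)\big)-\nabla_{b_1}\omega(b_2),\\
Q\{b_1,b_2\}&=\xi^\mu\big(D_\mu[b_1,b_2]+\partial\iota_{q_\mu}R(b_1,b_2)\big)-\omega([b_1,b_2])-d\big(R(b_1,b_2)\big).
\end{aligned}
$$
Also $Q\{x,y\}=d\{x,y\}$, because $|\{x,y\}|\le n-2$. Therefore
$$\Theta(x,y)=m_1,\qquad\Theta(b,x)=m_2+m_4,\qquad\Theta(b_1,b_2)=m_3+m_5 .$$
The terms $m_1,m_4,m_5$ lie in $P$, while $m_2,m_3$ are linear in $B$. This proves (a).

(b) Each $X_{\beta^k}$ kills brackets of generators and sends generators to functions. It is therefore a Poisson derivation, so $\mathcal W$ satisfies the Jacobi identity. The last assertion of (b) is immediate from (3).

Expanding $Q^2$ gives
$$Q^2x=s_1(x)+b_ks_2^k(x),\qquad Q^2b_i=(\partial^l\alpha_i^k)b_lb_k+s_{3,i}^kb_k-s_{4,i},$$
where
$$
\begin{aligned}
s_1(x)&=d^2x-\omega_k\partial^kx,&
s_2^k(x)&=\partial^kdx+(-1)^n(d\partial^kx+\alpha_i^k\partial^ix),\\
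s_{3,i}^k&=d\alpha_i^k-\alpha_i^j\alpha_j^k-\partial^k\omega_i,&
s_{4,i}&=d\omega_i-\alpha_i^j\omega_j .
\end{aligned}
$$
The term $\partial^l\alpha^k_i$ vanishes unless $n=2$.

The Jacobi identity on $(b_i,x,y)$ says that $\Theta_{\nabla_i}(x,y)=0$. On $(b_i,b_j,x)$ it says that
$$F_{ij}(x):=[\nabla_i,\nabla_j]x-c_{ij}^k\nabla_kx+\{R_{ij},x\}=0.$$
On $(b_i,b_j,b_l)$ its two components say that $d_\nabla^2\beta^k=0$ and $d_\nabla R=0$.

Let $m_2^k$ and $m_3^k$ be the coefficients of $b_k$, written on the right, in $m_2$ and $m_3$. Explicitly,
$$
\begin{aligned}
m_2^k(b_i,x)&=\partial^k\nabla_ix-\nabla_i\partial^kx-c_{ij}^k\partial^jx-\langle x^\sharp,\alpha_i^k\rangle,\\
m_3^k(b_i,b_j)&=dc_{ij}^k+c_{ij}^l\alpha_l^k-\alpha_i^lc_{lj}^k-\alpha_j^lc_{il}^k-\nabla_i\alpha_j^k+\nabla_j\alpha_i^k-(-1)^n\partial^kR_{ij}.
\end{aligned}
$$
From (1) we obtain
$$X_Hx=\omega_i\partial^ix+\beta^i\big(\{\omega_i,x\}+R_{ij}\partial^jx\big)-\tfrac12\beta^i\beta^j\{R_{ij},x\},\qquad X_H\beta^k=(-1)^n\partial^kH.$$
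Substituting (3) and ordering the terms by weight now gives the following identities, valid for arbitrary components:
$$
\begin{aligned}
\Theta_{\mathbf d}(x,y)&=m_1(x,y)+\beta^i\Theta_{\nabla_i}(x,y),\\
\Theta_{\mathbf d}(\beta^k,x)&=-s_2^k(x)+(-1)^n\beta^im_2^k(b_i,x),\\
\Theta_{\mathbf d}(\beta^k,\beta^l)&=\beta^i(\partial^k\alpha_i^l+\partial^l\alpha_i^k),\\
(\mathbf d^2-X_H)x&=s_1(x)-\beta^im_4(b_i,x)+\tfrac12\beta^i\beta^jF_{ij}(x),\\
(\mathbf d^2-X_H)\beta^k&=-\beta^is_{3,i}^k-\tfrac12\beta^i\beta^jm_3^k(b_i,b_j)+d_\nabla^2\beta^k,\\
\mathbf dH&=-\beta^is_{4,i}+\tfrac12\beta^i\beta^jm_5(b_i,b_j)-d_\nabla R .
\end{aligned}\tag{4}
$$
In each line the terms on the right have different weights. These fourteen terms are exactly the components, on generators, of $Q^2$, of $\Theta$, and of the remaining Jacobi identities. This proves (b). ∎

## 4. Which equations are needed

In this section $Q^2=0$ and the bracket is Poisson, but the two are not assumed compatible.

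Let $I\subset A$ be the ideal of elements of positive degree. Then $I/I^2=\Gamma(V)$ with $V=E\oplus B$, and $Q$ induces a bundle map $\ell\colon V\to V$, its linear part. For $p\in M$, let $P_p$ be the fibre of $P$ and put
$$
\begin{aligned}
C_p&=B_p/\operatorname{im}\partial_p,\\
K_p&=\{\xi\in (E_1)_p:\langle e^\sharp,\xi\rangle=0\text{ for all }e\},\\
Y_p&=\ker\big(K_p\otimes B_p\to S^2V_p,\ \ \xi\otimes b\mapsto \ell(\xi)b\big),\\
Z_p&=\{z\in P_p^{n+1}:\{z,P_p\}=0,\ \partial z=0\}.
\end{aligned}
$$
For $n=2$ we have $K_p=\ker\sharp_p$ and $Z_p=\wedge^3(\ker\sharp_p\cap\ker\partial_p)$.

**Theorem 2.**

*(a) If $\wedge^2C_p^*\otimes Y_p=0$ on a dense set, then* (M3) *follows from the other four equations. If $\wedge^2C_p^*\otimes Z_p=0$ on a dense set, then* (M5) *follows from the other four.*

*(b) The equations* (M1), (M2), (M4) *imply all five if, at each point of a dense set, $\dim C_p\le1$ or the pairing is nondegenerate. For $n=2$ it suffices that $\wedge^2C^*_p\otimes Y_p=0$ on a dense set. This condition reads*
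$$\dim C_p\le1,\quad\text{or}\quad \dim\ker\sharp_p\le1\ \text{ and }\ \ker\sharp_p\cap\ker\partial_p=0 .$$

*(c) The criteria in (a), and hence the criterion for $n=2$ in (b), are sharp. If $\wedge^2C_p^*\otimes Z_p\ne0$, there is an example over a point, with the same $P_p$, $B_p$ and $\partial_p$, in which only* (M5) *fails. If* (M1) *holds and $\wedge^2C_p^*\otimes Y_p\neq0$, there is an example over a point, with the same $V_p$, pairing and $\ell_p$, in which only* (M3) *fails.*

*(d) For every $n\ge2$, each of the five equations can fail alone. For* (M1), (M2) *and* (M4) *this happens even with $\partial$ surjective and the pairing nondegenerate.*

*Proof.* For (a) and (b), assume (M1), (M2) and (M4). These say that $\Theta(\cdot,P)=0$. In particular $\Theta(b_1,b_2)=m_3+m_5$ is $C^\infty_M$-bilinear.

From $Q^2=0$ we get
$$Q\Theta(a,a')+\Theta(Qa,a')+(-1)^{\bar a}\Theta(a,Qa')=0.$$
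For $(a,a')=(b,e)$ this gives $\Theta(b,\partial e)=0$. So $m_3$ and $m_5$ descend at each point to skew forms on $C_p$. For $(a,a')=(b_1,b_2)$ it gives
$$Q\Theta(b_1,b_2)=\xi^\mu\big(\Theta(D_\mu b_1,b_2)+\Theta(b_1,D_\mu b_2)\big).\tag{5}$$
Next apply $Q$ to $\{\{b_1,b_2\},x\}=\{b_1,\{b_2,x\}\}-\{b_2,\{b_1,x\}\}$. Since $x$ and $\{b_i,x\}$ lie in $P$, the Jacobi identity cancels everything except
$$\{\Theta(b_1,b_2),x\}=0.\tag{6}$$
For $x=e$, the part of (6) linear in $B$ is $m_3(b_1,b_2)(e^\sharp)=0$. Thus $m_3$ takes values in $K_p\otimes B_p$.

(a) If $m_3=0$, then (6) shows that $m_5$ commutes with $P$. The part of (5) linear in $B$ gives $\partial m_5=0$. So $m_5(p)\in\wedge^2C_p^*\otimes Z_p$.

The right side of (5) lies in $I^3$, because $A^{n+1}\subset I^2$. Moreover $Q$ preserves $I^3$ and acts on $I^2/I^3=\Gamma(S^2V)$ through $\ell$, with $\ell(B)=0$. Hence, whenever $m_5$ takes values in $I^3$, we get $m_3(p)\in\wedge^2C^*_p\otimes Y_p$. This applies in particular if $m_5=0$. Both claims follow by continuity.

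(b) If the pairing is nondegenerate at $p$, then $K_p=0$. Also $Z_p=0$, since the term of lowest polynomial order of a Casimir is killed by all partial derivatives. So $m_3$ vanishes on a dense set, hence everywhere, and (a) gives $m_5=0$.

For $n=2$ we have $P^3\subset I^3$, so $m_3(p)\in\wedge^2C_p^*\otimes Y_p$ without assuming (M5). Here $\ell=\partial$ on $E_1$. The space $Y_p$ contains $(K_p\cap\ker\partial)\otimes B_p$ and all $\xi\otimes\partial\xi'-\xi'\otimes\partial\xi$ with $\xi,\xi'\in K_p$. So, when $B_p\ne0$, it vanishes exactly when $\partial$ is injective on $K_p$ and $\dim K_p\le1$. In that case $Z_p=0$ too, and we conclude as before.

(c) Write $B_p=B'\oplus\langle b',b''\rangle$ with $\operatorname{im}\partial\subset B'$. In all the examples below, unlisted brackets of generators and unlisted values of $Q$ are zero.

Let $0\ne z\in Z_p$. On $P_p\otimes SB_p$ keep the bracket of $P_p$, and put
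$$\{b',b''\}=b'',\qquad Q|_{P_p}=\partial,\qquad Qb''=z.$$
The bracket is Poisson and $Q^2=0$. The only nonzero defect on generators is $\Theta(b',b'')=z$, so only (M5) fails.

For (M3), start from $SV_p$ with the constant bracket given by the pairing and with $Q=\ell$. This $Q$ is Poisson, by (M1) for $|x|+|y|=n-1$.

- Suppose that some nonzero $\xi\in K_p$ has $\ell\xi=0$. Add $\{b',b''\}=b''$ and $Qb'=\xi b'$. The only nonzero defect is $\Theta(b',b'')=-\xi b''$.
- Otherwise $\ell$ is injective on $K_p$, and $Y_p\ne0$ forces $n=2$ and $\dim K_p\ge2$. Take independent $\xi,\xi'\in K_p$ and add $\{b',b''\}=\xi\xi'$. The only nonzero defect is $\Theta(b',b'')=(\partial\xi)\xi'-\xi\,\partial\xi'$.

In both cases the bracket is Poisson, $Q^2=0$, and only (M3) fails.

(d) For (M3) and (M5), apply (c) to the zero structure with $\dim E_1=n+1$ and $\dim B=2$. In the remaining examples the letters $\xi,e,b$ denote distinct generators of degrees $1,n-1,n$.

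*(M1).* Take $B=0$, $\{e,\xi\}=1$ and $Qe=\xi e$. Then $\Theta(e,\xi)=-\xi$, and the other equations are vacuous.

*(M2).* For $i,j\in\{1,2\}$ take $\{e_i,\xi^j\}=\delta_i^j$, $\{b_1,b_2\}=b_2$ and $Qe_i=b_i$. The only nonzero defects are $\Theta(b_i,e_j)=-\{b_i,b_j\}\in B$.

*(M4).* This example is modelled on the twisted Courant algebroids of [HS]. Let $M=\mathbb R^{n+2}$ with coordinates $t^i$, and put $\{b_i,t^j\}=\{e_i,\xi^j\}=\delta_i^j$. Identify $\xi^i$ with $dt^i$. Choose a form $h$ with $dh=\Omega:=\xi^1\cdots\xi^{n+2}$. Let $h_i$ and $\Omega_i$ be the contractions of $h$ and $\Omega$ with $\partial/\partial t^i$.

Let $Q$ be the de Rham differential on forms, and put $Qe_i=b_i+h_i$ and $Qb_i=-dh_i$. Then $Q^2=0$. Cartan's formula gives $Q=Q_0+X_h+U$. Here $Q_0$ is the Poisson derivation obtained for $h=0$, and $U$ kills $P$ and sends $b_i$ to $\Omega_i$. Thus $\Theta=\Theta_U$. Since $\Omega$ has constant coefficients, the only nonzero defects are $\Theta(b_i,e_j)=-\{\Omega_i,e_j\}\in P$ for $i\ne j$. ∎

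## 5. Cores, and the surjective case

A *core* consists of:

- an $[n-1]$-manifold $P$ with a Poisson bracket of degree $-n$;
- linear sheaf maps $\delta\colon P^j\to P^{j+1}$ for $0\le j\le n-2$;
- a linear sheaf map $e\mapsto L_e$ from $P^{n-1}$ to the degree 0 Poisson derivations of $P$.

We put $L_x=X_{\delta x}$ for $|x|\le n-2$, and we require the following axioms.

**(C1)** $\delta(xy)=\delta x\,y+(-1)^{|x|}x\,\delta y$ if $|x|+|y|\le n-2$. If $|x|,|y|>0$ and $|x|+|y|=n-1$, then $L_{xy}=X_{\delta x\,y+(-1)^{|x|}x\,\delta y}$. Also $L_{fe}=fL_e+X_{\delta f\,e}$.

**(C2)** $\delta\{x,y\}=L_xy-(-1)^{\bar x\bar y}L_yx$.

**(C3)** $\delta\delta x=0$ if $|x|\le n-3$, and $L_{\delta x}=0$ if $|x|=n-2$. Also $[L_e,L_{e'}]=L_{L_ee'}$.

These are locally free versions of the Courant–Dorfman algebras of [R3] and [Ha].

A Poisson Lie $n$-algebroid has a core, given by $\delta=Q$ and $L_e=X_{Qe}|_P$. The axioms follow from the Leibniz rule, $\Theta=0$ and $Q^2=0$. For the last one, use
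$$Q(L_ee')=\{Qe,Qe'\}.\tag{7}$$
For $n=2$ this core is the degenerate Courant algebroid of [J1, Theorem 4.1], with bracket $L_ee'$.

Given a subbundle $N\subset E_{n-1}$, let $\mathcal N\subset P$ be the subalgebra generated by $P^{\le n-2}$ and the preimage of $\Gamma(N)$ in $P^{n-1}$. A *cobracket* on a core is such an $N$, together with an extension of $\delta$ to a homological vector field on $\mathcal N$, such that:

- $L_\nu=X_{\delta\nu}$ for all $\nu\in\mathcal N^{n-1}$;
- every $L_e$ preserves $\mathcal N$ and commutes with $\delta$ on it.

For $n=2$ the extension is a Lie algebroid structure on $N^*$.

**Theorem 3.** *Taking the core, with $N=\ker\partial$ and $\delta=Q|_{\mathcal N}$, is an equivalence from the groupoid of Poisson Lie $n$-algebroids with $\partial$ surjective to the groupoid of cores with cobracket.*

Here and in Theorem 4 we use the following gluing principle. Suppose that the data can be realised locally, and that any two local realisations are related by a unique isomorphism inducing the identity on the data. By uniqueness these isomorphisms satisfy the cocycle condition. Hence both realisations and isomorphisms glue, and the functor is an equivalence.

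*Proof.* Locally choose $e_1,\dots,e_r\in P^{n-1}$ projecting to a frame of $E_{n-1}/N$. Then $P=\mathcal N[e_1,\dots,e_r]$ is free over $\mathcal N$.

Let $A$ have $\partial$ surjective. The $\partial e_i$ form a frame of $B$, so
$$\mathcal N=\ker(\partial|_P)=\{a\in P:Qa\in P\}.$$
This algebra is preserved by $Q$. It is also preserved by $X_{Qe}$, which preserves $P$ and commutes with $Q$. So we obtain a cobracket. With $b_i=Qe_i$, the algebra $A=\mathcal N[e_i,b_i]$ is free over $\mathcal N$, and
$$Q|_{\mathcal N}=\delta,\quad Qe_i=b_i,\quad Qb_i=0,\quad\{b_i,x\}=L_{e_i}x,\quad\{b_i,b_j\}=Q(L_{e_i}e_j).\tag{8}$$
Thus a local realisation is unique up to a unique isomorphism.

Conversely, given a core with cobracket, define $A$ by (8), extending the bracket of $P$. Clearly $Q^2=0$. The last formula in (8) is skew, because $L_{e_i}e_j+L_{e_j}e_i=\delta\{e_i,e_j\}$ by (C2).

Every $e$ has the form $\nu+f^ie_i$ with $\nu\in\mathcal N^{n-1}$. So (C1) and $L_\nu=X_{\delta\nu}$ give $X_{Qe}|_P=L_e$. Now (C2) says that $\Theta(x,y)=0$. The derivation $\Theta(b_i,\cdot)=[Q,X_{b_i}]$ vanishes on $\mathcal N$ by hypothesis, and on $e_j$ and $b_j$ by (8). Hence $\Theta=0$.

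The Jacobi identity holds when two arguments lie in $P$, because each $L_{e_i}$ is Poisson. The derivation $[X_{b_i},X_{b_j}]-X_{\{b_i,b_j\}}$ vanishes on $P$ by (C3). It commutes with $Q$, because $b_i$, $b_j$ and $\{b_i,b_j\}$ are $Q$-closed. So it also vanishes on $b_k=Qe_k$. Thus $A$ is a Poisson Lie $n$-algebroid with the given core and cobracket. ∎

## 6. The injective case

A *core diagram* is a core, a Lie algebroid $B$, and a bundle map $\partial\colon E_{n-1}\to B$ such that
$$\partial\delta=0,\qquad L_ef=\rho(\partial e)f,\qquad\partial L_ee'=[\partial e,\partial e'].\tag{9}$$
Every Poisson Lie $n$-algebroid has one, with $\Gamma(B)=A^n/P^n$, by (7) and $Q^2=0$. The Poisson algebra $\mathcal W$ depends only on the core diagram.

The diagram is *faithful* if the map $E\to E^*\oplus B$ given by the pairing and $\partial$ is injective on every fibre. For $n=2$ this means $\ker\sharp\cap\ker\partial=0$.

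A *lift* of $b$ is a degree 0 Poisson derivation $u$ of $\mathcal W$ such that
$$u(P)\subset P,\qquad uf=\rho(b)f,\qquad u\beta-\mathcal L_b\beta\in\Gamma(E_1),$$
where $\mathcal L_b$ is the Lie derivative on $\Gamma(B^*)$. The diagram is *invariant* if every section of $B$ has lifts locally.

**Theorem 4.** *Taking the core diagram is an equivalence from the groupoid of Poisson Lie $n$-algebroids with faithful core diagram to the groupoid of faithful invariant core diagrams.*

We work locally with a frame $b_i$. Let $\iota_b$ be contraction with $b$ on $\mathcal W$, and put $\iota_i=\iota_{b_i}$. These are Poisson derivations, since they kill brackets of generators and send generators to functions. Their common kernel is $P$. Let $J\subset\mathcal W$ be the ideal generated by $P^{>0}$.

**Lemma.** *Suppose that the diagram is faithful.*

*(i) A Casimir of $\mathcal W$ that lies in $J$ is zero.*

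*(ii) Let $T$ be a Poisson derivation of $\mathcal W$ of degree $t\ge0$ with $[\iota_i,T]=0$ for all $i$. If $t=0$, assume also that $T$ kills functions. Then $T=X_\eta$ for a unique $\eta\in P^{n+t}$.*

*In particular, two lifts of the same section differ by $X_\varphi$ for a unique $\varphi\in P^n$.*

*Proof.* Identify $P=\Gamma(SE)$ and $\mathcal W=\Gamma(SW)$, where $W=E\oplus B^*$. The bracket is the sum of a constant bracket $\{\cdot,\cdot\}_0$, which lowers polynomial order by two, and terms that lower it by at most one. Faithfulness says that $E_p$ meets the radical $W_p^0$ of $\{\cdot,\cdot\}_0$ trivially.

(i) At each point, the term of lowest order of a Casimir lies in $S(W^0_p)$. Since $W_p^0$ injects into $B_p^*$, we have $S(W_p^0)\cap J_p=0$.

(ii) If $t>0$, then $Tf$ is a Casimir in $P^t$, so it vanishes by (i). Thus $T$ is $C^\infty_M$-linear in all cases. It sends the generators $x,\beta^k$ into $P$, because $\iota_i$ sends them to constants.

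Suppose that $T(W)\subset S^{\ge r}E$. This holds for $r=1$. Let $T_r$ be the part of order $r$. The terms of order $r-1$ in $\Theta_T(w,w')=0$ give
$$\{T_rw,w'\}_0+(-1)^{t\bar w}\{w,T_rw'\}_0=0.\tag{10}$$
Choose a homogeneous frame $y^\lambda$ of $E$. By faithfulness the map $W\to E^*$ is surjective. So $W$ has a homogeneous frame $w_\lambda,w'_\gamma$ such that, on $SE$, we have $\{w_\lambda,\cdot\}_0=\partial/\partial y^\lambda$ and $\{w'_\gamma,\cdot\}_0=0$.

For the pairs $(w_\lambda,w'_\gamma)$, equation (10) gives $T_rw'_\gamma=0$. Put $\eta_\lambda=-(-1)^{t\bar w_\lambda}T_rw_\lambda$. For the pairs $(w_\lambda,w_\mu)$, equation (10) gives
$$\partial\eta_\mu/\partial y^\lambda=(-1)^{|y^\lambda||y^\mu|}\,\partial\eta_\lambda/\partial y^\mu.$$
Hence $\eta'=\frac1{r+1}y^\lambda\eta_\lambda$ satisfies $\partial\eta'/\partial y^\lambda=\eta_\lambda$, and so $\{\eta',\cdot\}_0=T_r$ on $W$.

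The derivation $T-X_{\eta'}$ satisfies the same hypotheses, with $r+1$ in place of $r$. The process stops for degree reasons. Uniqueness follows from (i). ∎

*Proof of Theorem 4.* For a split Poisson Lie $n$-algebroid, $[\mathbf d,\iota_b]$ is a lift of $b$, by Theorem 1 and (3). So its core diagram is invariant. For $u_i=[\mathbf d,\iota_i]$ we have
$$u_ix=\nabla_ix,\qquad u_i\beta^k=\mathcal L_{b_i}\beta^k+\alpha_i^k.\tag{11}$$

Conversely, take a faithful invariant diagram. Choose lifts $u_i$ of the $b_i$, and define $\nabla_i$ and $\alpha_i^k$ by (11).

**Step 1: construction of $\mathbf d$.** Put $\mathbf df=\delta f+\beta^i\rho(b_i)f$. This is a Casimir. Indeed, its only possibly nonzero brackets with generators are $\{e,\mathbf df\}=L_ef-\rho(\partial e)f$ and $\{\mathbf df,\beta\}=-\langle\beta,\partial\delta f\rangle$, and both vanish by (9). It follows that, for $b=f^ib_i$,
$$u_b:=f^iu_i+(\mathbf df^i)\,\iota_i$$
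is a lift of $b$.

Let $v_e$ be the derivation of $\mathcal W$ that acts by $L_e$ on $P$ and by $\mathcal L_{\partial e}$ on $\Gamma(B^*)$. By (9) it is a lift of $\partial e$. The Lemma defines $de\in P^n$ by
$$X_{de}=v_e-u_{\partial e}.$$
On generators this equation reads
$$\{de,y\}+\nabla_{\partial e}y=L_ey,\qquad\{de,\beta^k\}=-\alpha_i^k\partial^ie-\delta\partial^ke.\tag{12}$$

Put $d=\delta$ in degrees $\le n-2$. Then $d(fe)=\delta f\,e+f\,de$. Likewise $d(xy)=\delta x\,y+(-1)^{|x|}x\,\delta y$ when $|x|,|y|>0$ and $|x|+|y|=n-1$. In each case the two sides have the same brackets with all generators, by (12), (C1) and $\partial\delta=0$, so they agree by Lemma (i).

Thus $d$ extends to a derivation of $P$, and (3) defines $\mathbf d$. It satisfies $[\mathbf d,\iota_b]=u_b$.

**Step 2: $\mathbf d$ is Poisson.** For generators $w,w'$ among the $x$ and $\beta^k$ we have $\iota_i\Theta_{\mathbf d}(w,w')=\Theta_{u_i}(w,w')=0$. So only the weight 0 terms $m_1$ and $s_2$ in the first three lines of (4) can be nonzero.

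The first equation of (12) turns $m_1=0$ into (C2). Since $\{de,\beta^k\}=(-1)^n\partial^kde$, the second equation says that $s_2^k(e)=0$. In lower degrees $s_2^k(x)=\partial^k\delta x=0$.

**Step 3: construction of $H$.** By (11), $[u_i,\iota_j]=\iota_{[b_i,b_j]}$. Hence
$$[\iota_j,[\iota_i,\mathbf d^2]]=[\iota_j,[u_i,\mathbf d]]=[u_i,u_j]-u_{[b_i,b_j]}.$$
This is a difference of two lifts of $[b_i,b_j]$. So it equals $-X_{R_{ij}}$ for a unique $R_{ij}=-R_{ji}\in P^n$. Put $R=\frac12\beta^i\beta^jR_{ij}$.

The Poisson derivation $[\iota_i,\mathbf d^2+X_R]$ has zero commutator with every $\iota_j$. By the Lemma it equals $X_{\omega_i}$ with $\omega_i\in P^{n+1}$. Put $H=\beta^i\omega_i-R$. Then $\mathbf d^2-X_H$ commutes with every $\iota_i$, so
$$\mathbf d^2-X_H=X_\eta\qquad\text{with }\eta\in P^{n+2}.$$

**Step 4: $\eta=0$.** Define a bracket and a derivation $Q$ on $A=P\otimes\Gamma(SB)$ by (2). On generators, $X_\eta$ takes values of weight 0. So the first five lines of (4) show that:

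- $\Theta(\cdot,P)=0$;
- the Jacobi identity holds in $A$ when one argument lies in $P$;
- $\{\eta,\beta^k\}=0$ and $Q^2x=\{\eta,x\}$.

If $|x|\le n-3$, then $Q^2x=0$ by (C3). If $|x|=n-2$, then $Q^2x=d\delta x$. This vanishes by Lemma (i), because $X_{d\delta x}=v_{\delta x}=0$. In degree $n-1$, axiom (C3) gives
$$\{\{Q^2e,e'\},y\}=\{Q\{Qe,e'\}-\{Qe,Qe'\},y\}=L_{L_ee'}y-[L_e,L_{e'}]y=0 .$$

The elements $\{\eta,e\}$ and $\{\{\eta,e\},e'\}$ commute with every $\beta^k$, because $\eta$ does and $\{e,\beta^k\}$ is a function. Thus $\{\{\eta,e\},e'\}\in P^n$ is a Casimir, and it vanishes by Lemma (i).

If $|x|\le n-2$, then $\eta$ commutes with $x$ and with $\{e,x\}$, so $\{\eta,e\}$ commutes with $x$. Hence $\{\eta,e\}\in P^{n+1}$ is a Casimir and vanishes. Finally $\eta$ is itself a Casimir, so $\eta=0$.

**Step 5: $\mathbf dH=0$.** We have $X_{\mathbf dH}=[\mathbf d,\mathbf d^2]=0$. The element $\mathbf dH$ has degree $n+3$ and weight at most 3, so it lies in $J$. It therefore vanishes. By Theorem 1(b), $A$ is a Poisson Lie $n$-algebroid. By (12) it has the given core diagram.

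**Step 6: uniqueness.** Let $A'$ be any local realisation, and choose representatives of the $b_i$ in $A'^{\,n}$. Adding $\varphi_i\in P^n$ to these representatives changes $\nabla_i$ by $X_{\varphi_i}$. It changes $\alpha_i^k$ by $(-1)^n\partial^k\varphi_i=\{\varphi_i,\beta^k\}$. So it changes the lift (11) by $X_{\varphi_i}$. By the Lemma, exactly one choice of representatives induces the chosen lifts $u_i$.

For this choice (12) holds in $A'$, by the definition of $L$ and by $s_2=0$. This determines $d$, and hence $\mathbf d$. Then $X_H=\mathbf d^2$ determines $H\in J$, by Lemma (i). So all components of $A'$ agree with those of $A$.

An isomorphism $A\to A'$ inducing the identity on the diagram must send the $b_i$ to these representatives. Hence there is exactly one, and the gluing principle completes the proof. ∎

Some hypothesis is needed in Theorems 3 and 4. Take generators $\xi,b$ of degrees $1,n$, with zero bracket and $Q\xi=0$. The choices $Qb=0$ and $Qb=\xi b$ give non-isomorphic structures with the same core diagram and the same cobracket.

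## 7. Consequences for LA-Courant algebroids

We now take $n=2$ and use Li-Bland's equivalence [L]. By [J1, Theorem 4.1], the core $E$ of an LA-Courant algebroid is a degenerate Courant algebroid. This means that it satisfies the axioms (CA1)–(CA5) of [J1, §2.2], where our $\delta$ is written $\mathcal D$. Moreover $\delta f=\sigma^*(df)$ for a bundle map $\sigma\colon E^*\to TM$, where $df$ is the ordinary differential.

**Corollary 5.** *Let $E$ be a degenerate Courant algebroid with $\delta f=\sigma^*(df)$, where $\sigma\colon E^*\to TM$ has constant rank. Then $E$ is the core of an LA-Courant algebroid if and only if $\operatorname{im}\sigma$ is involutive and $[\delta f,e]=0$ for all $f$ and $e$.*

*Proof.* For a core we have $[\delta f,e]=\{Q^2f,e\}=0$. The equation $s_1(f)=0$ says that $\sigma$ maps the bracket on $\Gamma(E^*)$ dual to the derivation $d$ of (2) to the Lie bracket. So $\operatorname{im}\sigma$ is involutive.

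Conversely, (CA2) and (CA5) show that $L_e=[e,\cdot]$ extends to a Poisson derivation of $\Gamma(\wedge E)$. Axiom (C2) consists of (CA3) and the defining relation between $\delta$ and the anchor. Axiom (C1) follows from (CA3) and (CA5). Axiom (C3) follows from (CA1), (CA4), (CA5) and the hypothesis $[\delta f,\cdot]=0$. So $E$ is a core in the sense of §5.

Put $F=\operatorname{im}\sigma$ and $N=\operatorname{im}\sigma^*\cong F^*$. Extend $\delta$ to the leafwise de Rham differential on $\mathcal N=\Gamma(\wedge F^*)$. By (C1) and (C3),
$$L_{g\,\delta f}=X_{\delta g\,\delta f}=X_{\delta(g\,\delta f)}$$
for all functions $f,g$. By (C2) and (C3), $L_e\delta f=\delta L_ef$. Since $\mathcal N$ is generated by functions and their differentials, this is a cobracket. Theorem 3 applies. ∎

For example, let $F\subset TM$ be a non-involutive subbundle. Then $F^*$, with zero pairing, anchor and bracket and with $\delta f=df|_F$, is a degenerate Courant algebroid that is not the core of any LA-Courant algebroid.

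**Corollary 6.** *LA-Courant algebroids with nondegenerate core pairing are equivalent to triples $(E,B,\partial)$ of the following kind. Here $E$ is a Courant algebroid, $B$ is a Lie algebroid, $\partial\colon E\to B$ preserves anchors and brackets, and the tensor*
$$\kappa\in\Gamma(S^2B),\qquad\kappa(\beta,\beta')=\langle\partial^*\beta,\partial^*\beta'\rangle,$$
*satisfies $\mathcal L_b\kappa=0$ for all sections $b$ of $B$.*

*Proof.* Identify $E$ with $E^*$. A core with nondegenerate pairing is the same as a Courant algebroid. If $\partial$ preserves brackets, then
$$\partial\delta\langle e,e'\rangle=[\partial e,\partial e']+[\partial e',\partial e]=0,$$
so $\partial\delta=0$. Thus the core diagrams in question are the triples in which $\partial$ preserves anchors and brackets. They are all faithful.

The bundle $W=E\oplus B^*$ is the orthogonal sum of $E$ and $E^\perp=\{\beta+\partial^*\beta\}\cong B^*$. The form on $E^\perp$ is $-\kappa$. A lift of $b$ preserves $E$, and hence $E^\perp$. It therefore consists of a metric derivation of $E$ with symbol $\rho(b)$, which always exists, and the operator $\mathcal L_b$ on $E^\perp$. So a lift exists if and only if $\mathcal L_b\kappa=0$. Apply Theorem 4. ∎

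For $B=TM$ the map $\partial$ is the anchor of $E$, and $\kappa=0$. This case is the Roytenberg–Ševera correspondence.
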